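\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{CorollaryA}{Corollary A1}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ricc}}
\newcommand{\dist}{\mathrm{dist}}

\title[A single Keller--Osserman profile]{A short proof of the Keller--Osserman theorem for diffusion-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J05, 35J62, 35B53}
\keywords{Keller--Osserman condition, Liouville theorem, weighted manifolds, quasi-linear elliptic inequalities}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Liouville theorem of Mari, Rigoli and Setti for the inequality $Lu\ge b(x)f(u)\ell(|\nabla u|)$ on a complete weighted manifold. The Keller--Osserman condition is used once, to produce a fixed function $w$ of one variable which is linear at first and blows up in finite time. The theorem follows by maximizing $u-w(\eps\log r)$ and letting $\eps\to0$. The same argument covers general radial weights and operators of mean curvature type.
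\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be continuous, non-decreasing and positive on $\R^+=(0,+\infty)$, with $f(0)=0$, and put
\[
F(t)=\int_0^tf(s)\,ds .
\]
Keller \cite{Keller} and Osserman \cite{Osserman} showed that if $F^{-1/2}$ is integrable at infinity, then the only non-negative solution of $\Delta u\ge f(u)$ on $\R^m$ is zero. The condition says that increasing positive solutions of $w''=f(w)$ blow up in finite time. Mari, Rigoli and Setti \cite{MRS} extended this result to quasi-linear inequalities with a gradient term on weighted manifolds. We show here that their theorem, too, follows from a single solution of an autonomous ODE.

Throughout, $(M,\langle\,,\rangle)$ is a complete, connected, non-compact Riemannian manifold of dimension $m\ge2$. We write $r$ for the distance from an origin $o$, and $B_R=\{r<R\}$. For a positive $D\in C^2(M)$ and a non-negative $\vp\in C^0([0,+\infty))\cap C^1(\R^+)$, let
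\[
Lu=L_{D,\vp}u=\frac1D\,\mathrm{div}\bigl(D\,X(\nabla u)\bigr),
\qquad X(\xi)=\vp(|\xi|)\frac{\xi}{|\xi|},\quad X(0)=0,
\]
and let $L_D$ be the linear operator given by $\vp(t)=t$. If $u\in C^1(M)$ and $g\in C^0(M)$, then $Lu\ge g$ means that
\begin{equation}\label{weak}
-\int\langle X(\nabla u),\nabla\psi\rangle D\,dV\ge\int g\psi D\,dV
\end{equation}
for all $0\le\psi\in C_c^\infty(M)$. A function $u\in C^1(M)$ satisfying
\begin{equation}\label{main}
Lu\ge b(x)f(u)\ell(|\nabla u|)
\end{equation}
in this sense is called an entire classical weak solution of \eqref{main}. The geometry enters through the modified Bakry--\'Emery tensor
\[
\Ric_{n,m}(L_D)=\Ric_M-\mathrm{Hess}\log D-\frac{d\log D\otimes d\log D}{n-m},\qquad n>m .
\]

A positive function $g$ on $\R^+$ is \emph{$C$-increasing} if there is a constant $C$ with $g(s)\le Cg(t)$ whenever $s\le t$. We keep the assumptions of \cite{MRS} and their labels, and abbreviate
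\[
h=\vp/\ell .
\]
\begin{itemize}
\item[($\Phi_0$)] $\vp'>0$ on $\R^+$.
\item[($F_1$)] $f\in C^0(\R)$, $f(0)=0$, and $f$ is positive and $C$-increasing on $\R^+$.
\item[($L_1$)] $\ell\in C^0([0,+\infty))$ and $\ell>0$ on $\R^+$.
\item[($L_2$)] $\ell$ is $C$-increasing on $\R^+$.
\item[($\vp\ell$)] $\liminf_{t\to0^+}h(t)=0$, and $t\vp'(t)/\ell(t)\in L^1(0^+)\setminus L^1(+\infty)$.
\item[($\theta$)] For some $\theta\in\R$, both $t^\theta\vp'(t)/\ell(t)$ and $t^{\theta-1}h(t)$ are $C$-increasing on $\R^+$.
\end{itemize}
These conditions force $\vp(0)=0$. They also make
\[
K(t)=\int_0^t\frac{s\vp'(s)}{\ell(s)}\,ds
\]
an increasing $C^1$ diffeomorphism of $\R^+$. The generalized Keller--Osserman condition is
\begin{equation}\label{KO}\tag{KO}
\frac1{K^{-1}(F(t))}\in L^1(+\infty).
\end{equation}

\begin{TheoremA}
Suppose that, for some $n>m$, $H>0$ and $\beta\ge-2$,
\begin{equation}\label{ricci}
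\Ric_{n,m}(L_D)\ge-H^2(1+r^2)^{\beta/2}.
\end{equation}
Let $0\le b\in C^0(M)$ satisfy $b\ge c\,r^{-\mu}$ outside a compact set, with $c>0$ and $\mu\ge0$. Assume $(\Phi_0)$, $(F_1)$, $(L_1)$, $(L_2)$, $(\vp\ell)$, $(\theta)$ and \eqref{KO}. Set $\kappa=1-\theta-\beta/2-\mu$, and assume that
\begin{equation}\label{tbm}\tag{$\theta\beta\mu$}
\kappa>0,\qquad\text{or}\qquad\kappa=0\ \text{ and }\ \theta<1 .
\end{equation}
Then every entire classical weak solution $u$ of \eqref{main} is non-positive or constant. If moreover $u\ge0$ and $\ell(0)>0$, then $u\equiv0$.
\end{TheoremA}

This is Theorem A of \cite{MRS}, except that the case $\kappa=0$ is admitted there only for $\mu>0$. (We refer to the arXiv version of \cite{MRS}. It prints \eqref{ricci} without the minus sign, evidently by mistake; the printed hypothesis implies \eqref{ricci} in any case.) As in \cite{MRS}, the proof needs \eqref{ricci} only along minimizing geodesics issuing from $o$.

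For $\vp(t)=t^{p-1}$ and $\ell(t)=t^q$ one takes $\theta=2+q-p$. This gives Corollary A1 of \cite{MRS}, including its endpoint.

\begin{CorollaryA}
Let $M$, $b$ and $f$ be as in Theorem A, with $D\equiv1$. Suppose that $0\le q<p-1$, $\beta\le2(p-q-\mu-1)$ and $F^{-1/(p-q)}\in L^1(+\infty)$. Then every entire classical weak solution of $\Delta_pu\ge b(x)f(u)|\nabla u|^q$ is non-positive or constant.
\end{CorollaryA}

The proof in \cite{MRS} compares $u$ with radial supersolutions $\alpha(r)$, where
\[
\alpha'=\tilde b^{\lambda}K^{-1}(\sigma F(\alpha)),
\]
$\tilde b$ is a radial lower bound for $b$, and $\sigma\to0$. The small parameter sits inside $K^{-1}$, so the shape of the barrier and its blow-up time both vary with it. One must show that \eqref{KO} survives the factor $\sigma$, estimate the blow-up time in terms of $\sigma$, and balance these against the curvature term under two alternative hypotheses \cite[Lemma 3.1, Propositions 3.3 and 3.4]{MRS}. A barrier of the same type is used on the Heisenberg group in \cite{MMMR}. The subject is developed much further in the monograph \cite{BMPR}, both through maximum principles at infinity and through families of blowing-up radial barriers. The survey \cite{survey} describes the construction of such families as delicate.

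We dispense with $\sigma$. We build one profile $w$, which does not depend on $M$, $b$ or any small parameter and equals the identity on $[0,1]$, and we use the barriers
\[
w(\eps\log r).
\]
Up to the radius $e^{1/\eps}$ the barrier is $\eps\log r$, and the curvature term is at most a multiple of $h(\eps)$. Beyond that radius it is at most a multiple of $\eps^{1-\theta}e^{-\kappa/\eps}$, and \eqref{tbm} says precisely that this tends to zero. The blow-up time of $w$ is a fixed number and needs no estimate. Bounded and unbounded solutions, and all values of the parameters, are treated together.

The profile and its rescaling are our contribution; the other ideas are known. Maximizing the difference between $u$ and a blowing-up barrier is the scheme of \cite{MRS}, where it is traced to \cite{PRS}. Bounding $\vp(w')$ by integrating the equation for $w$ is also done in \cite{MRS,MMMR}. Subtracting a small multiple of an exhaustion function is familiar from the Omori--Yau principle \cite{Yau,ChengYau}.

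The paper is organized as follows. Section 2 contains three standard comparison results, with proofs. Section 3 contains the proof of Theorem A. Section 4, which is not needed for Theorem A, extends the argument to the variants in \cite[Theorems 3.5 and 4.4]{MRS}. Theorems B and C of \cite{MRS} are not discussed.

The letter $C$ denotes positive constants, not always the same, that never depend on $\eps$.

\section{Comparison results}

In this section we assume only $(\Phi_0)$ and $\vp(0)=0$, and we fix $u\in C^1(M)$ and $g\in C^0(M)$ with $Lu\ge g$. If $\rho$ is smooth with $|\nabla\rho|=1$, and $\alpha$ is $C^2$ with $\alpha'>0$, then
\begin{equation}\label{radial}
L\bigl(\alpha(\rho)\bigr)=\vp'(\alpha')\alpha''+\vp(\alpha')L_D\rho .
\end{equation}

The first lemma is the usual passage from weak to viscosity subsolutions; compare \cite{JLM}.

\begin{lemma}\label{touch}
Let $v$ be $C^2$ near $y$, with $\nabla v(y)\ne0$. If $u-v$ has a local maximum at $y$, then $g(y)\le Lv(y)$.
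\end{lemma}

\begin{proof}
Adding $\dist(\cdot,y)^4$ and a constant to $v$, we may assume that the maximum is strict and equal to $0$. Suppose that $Lv(y)<g(y)$. Then $\nabla v\neq0$ and $Lv<g$ on a small ball $B$ about $y$. For small $\delta>0$, the Lipschitz function $\psi=(u-v+\delta)_+$ on $B$ has compact support in $B$. By approximation it is admissible in \eqref{weak}, so
\[
\int_{\{\psi>0\}}\langle X(\nabla u)-X(\nabla v),\nabla u-\nabla v\rangle D\,dV
\le\int_B(Lv-g)\psi D\,dV<0 .
\]
This is impossible, because
\[
\langle X(\xi)-X(\eta),\xi-\eta\rangle\ge\bigl(\vp(|\xi|)-\vp(|\eta|)\bigr)\bigl(|\xi|-|\eta|\bigr)\ge0.\qedhere
\]
\end{proof}

Next comes the strong maximum principle, with Hopf's proof; see \cite{PS}.

\begin{lemma}\label{hopf}
Suppose that $g\ge0$ on $\{u>0\}$. If $u$ attains a positive maximum $u^*$ on $M$, then $u$ is constant.
\end{lemma}

\begin{proof}
Otherwise $\Gamma=\{u=u^*\}$ has a boundary point. Take $z\notin\Gamma$ near it, and put $\rho=\dist(\cdot,z)$ and $\delta=\dist(z,\Gamma)$. If $z$ is near enough, then $\rho$ is smooth and $u>0$ on the annulus $N=\{\delta/2\le\rho\le\delta\}$. Fix $\Lambda>\max_N|L_D\rho|$. For small $\eps>0$ define $\alpha$ by $\alpha(0)=0$ and $\vp(\alpha'(t))=\eps e^{-\Lambda t}$. By \eqref{radial}, $v=\alpha(\rho)$ satisfies $Lv<0$ on $N$, and $v\to0$ uniformly on $N$ as $\eps\to0$.

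Let $y$ maximize $u-v$ on $N$. The outer sphere meets $\Gamma$ and the inner one does not, so for small $\eps$ the point $y$ is not on the inner sphere. If $y$ were on the outer sphere, where $v$ is constant, then $u(y)=u^*$ and $\nabla u(y)=0$, so $u-v$ would increase in the direction $-\nabla\rho$. Hence $y$ is interior, and Lemma \ref{touch} gives the contradiction $0\le g(y)\le Lv(y)<0$.
\end{proof}

The last result combines the weighted Laplacian comparison (see \cite{Qian}) with Calabi's trick \cite{Calabi}.

\begin{proposition}\label{comparison}
Assume \eqref{ricci}. There is $A=A(n,H,\beta)$ with the following property. Let $t=r(y)\ge1$, let $\alpha$ be $C^2$ near $t$ with $\alpha'(t)>0$, and suppose that $u-\alpha(r)$ has a local maximum at $y$. Then $|\nabla u(y)|=\alpha'(t)$ and
\[
g(y)\le\vp'(\alpha'(t))\,\alpha''(t)+At^{\beta/2}\vp(\alpha'(t)).
\]
\end{proposition}

\begin{proof}
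Put $\delta=\frac12t^{-\beta/2}$. Since $\beta\geq-2$, we have $\delta\le t/2$. Let $\gamma:[0,\delta]\to M$ be the final arc of a unit speed minimizing geodesic from $o$ to $y$, and set
\[
\rho=t-\delta+\dist(\cdot,\gamma(0)).
\]
As $\gamma$ extends backwards to a minimizing geodesic, $\rho$ is smooth near $\gamma((0,\delta])$. Also $\rho\ge r$, with equality at $y$, so $u-\alpha(\rho)$ has a local maximum at $y$. Hence $|\nabla u(y)|=\alpha'(t)$. By Lemma \ref{touch} and \eqref{radial}, it remains to show that $L_D\rho(y)\le At^{\beta/2}$.

Along $\gamma$, write $\psi(s)=L_D\rho(\gamma(s))=\Delta\rho+(\log D)'$. The Riccati inequality $(\Delta\rho)'\le-(\Delta\rho)^2/(m-1)-\Ric_M(\dot\gamma,\dot\gamma)$ gives
\[
\psi'\le-\frac{(\Delta\rho)^2}{m-1}-\frac{((\log D)')^2}{n-m}-\Ric_{n,m}(L_D)(\dot\gamma,\dot\gamma)
\le-\frac{\psi^2}{n-1}+Ct^\beta .
\]
Here we used the Cauchy--Schwarz inequality, \eqref{ricci}, and $t/2\le r\le t$ on $\gamma$. Since $2s\psi-s^2\psi^2/(n-1)\le n-1$, it follows that
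\[
(s^2\psi)'\le n-1+Ct^\beta s^2 .
\]
As $s^2\psi\to0$ when $s\to0$, integration gives $\psi(\delta)\le(n-1)/\delta+Ct^\beta\delta=At^{\beta/2}$.
\end{proof}

\section{Proof of Theorem A}

We begin with the profile. This is the only place where \eqref{KO} is used.

\begin{lemma}\label{profile}
Under the assumptions of Theorem A, there are $T\in(1,+\infty)$ and a convex function $w\in C^2([0,T))$ such that $w(\tau)=\tau$ on $[0,1]$, $w(\tau)\to+\infty$ as $\tau\to T$, and, for each $s_0>0$,
\begin{equation}\label{ode}
\vp'(w')w''+\vp(w')\le Cf(s_0+w)\,\ell(w')\qquad\text{on }[0,T),
\end{equation}
with $C$ depending on $s_0$.
\end{lemma}

\begin{proof}
Define $w$ by
\[
\tau=\int_0^{w(\tau)}\frac{ds}{K^{-1}\bigl(K(1)+F((s-1)_+)\bigr)} .
\]
The integrand is positive, non-increasing and equal to $1$ on $[0,1]$. It is $C^1$ because $f(0)=0$, and its integral $T$ over $\R^+$ is finite by \eqref{KO}. This gives every claim except \eqref{ode}.

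Differentiating the identity $K(w')=K(1)+F((w-1)_+)$ and using $(F_1)$, we get
\begin{equation}\label{energy}
\bigl(\vp(w')\bigr)'=f((w-1)_+)\,\ell(w')\le Cf(s_0+w)\,\ell(w').
\end{equation}
Since $w$ and $w'$ are non-decreasing, $(F_1)$ and $(L_2)$ show that the positive function $P=f(s_0+w)\ell(w')$ satisfies $P(\tau')\le CP(\tau)$ for $\tau'\le\tau$. Integrating \eqref{energy} therefore yields
\[
\vp(w'(\tau))\le\frac{\vp(1)}{P(0)}P(0)+C\int_0^\tau P\le C(1+T)P(\tau).
\]
Adding this to \eqref{energy} proves \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assumption $(\theta)$ says that, for $0<a\le1$ and $q>0$,
\begin{equation}\label{scale}
\frac{\vp'(aq)}{\ell(aq)}\le Ca^{-\theta}\frac{\vp'(q)}{\ell(q)},
\qquad h(aq)\le Ca^{1-\theta}h(q).
\end{equation}
From $2-\theta=\mu+\kappa+(1+\beta/2)$ and \eqref{tbm} we see that $2-\theta\ge\mu$ and $\theta<2$.

Suppose that $u$ is non-constant and positive somewhere. Choose $R\ge1$ so that $b\ge cr^{-\mu}$ outside $B_R$ and $s_0=\max_{\overline B_R}u>0$. By Lemma \ref{hopf} there is a point $x_1$ with $u(x_1)>s_0$, and necessarily $r(x_1)>R$. Let $\eps\in(0,1)$ be so small that
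\[
\eps\log r(x_1)<\min\{1,\,u(x_1)-s_0\},
\]
and put $\alpha(t)=w(\eps\log t)$.

The function $u-\alpha(r)$ tends to $-\infty$ as $r\to e^{T/\eps}$. Hence it attains its maximum over $\{R\le r<e^{T/\eps}\}$ at some point $y$. Let $t=r(y)$. Comparing with the value at $x_1$ gives
\begin{equation}\label{above}
u(y)>s_0+\alpha(t)\ge s_0 .
\end{equation}
In particular $t>R$, so the maximum is interior.

Write $a=\eps/t$, $\tau=\eps\log t$ and $q=w'(\tau)$. Then $\alpha'(t)=aq$ and $\alpha''(t)\le a^2w''(\tau)$. We apply Proposition \ref{comparison} with $g=bf(u)\ell(|\nabla u|)$ and divide by $f(u(y))\ell(aq)>0$:
\begin{equation}\label{key}
ct^{-\mu}\le b(y)\le\frac{a^2\vp'(aq)w''(\tau)}{\ell(aq)f(u(y))}+At^{\beta/2}\frac{h(aq)}{f(u(y))}=I+II .
\end{equation}
By \eqref{ode}, \eqref{above} and $(F_1)$, each of the quantities $\vp'(q)w''(\tau)/\ell(q)$, $h(q)$ and $f(s_0)$ is at most $Cf(u(y))$. So \eqref{scale} gives
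\[
I\le Ca^{2-\theta}\le C\eps^{2-\theta}t^{-\mu}.
\]
If $\tau\le1$, then $q=1$, and $h(\eps/t)\le Ct^{\theta-1}h(\eps)$ by \eqref{scale}. Thus
\[
II\le Ch(\eps)\,t^{-\kappa-\mu}\le Ch(\eps)\,t^{-\mu}.
\]
If $\tau>1$, then $t>e^{1/\eps}$, and \eqref{scale} gives
\[
II\le Ct^{\beta/2}a^{1-\theta}=C\eps^{1-\theta}t^{-\kappa-\mu}\le C\eps^{1-\theta}e^{-\kappa/\eps}\,t^{-\mu}.
\]
In either case \eqref{key} implies
\[
0<c\le C\bigl(\eps^{2-\theta}+h(\eps)+\eps^{1-\theta}e^{-\kappa/\eps}\bigr)
\]
for all small $\eps$, with $C$ independent of $\eps$. As $\eps\to0$, the first and third terms tend to zero by \eqref{tbm}. The second tends to zero along a sequence by $(\vp\ell)$. This is a contradiction, so $u$ is non-positive or constant.

Finally, if $\ell(0)>0$, a positive constant $u$ would give $0\ge bf(u)\ell(0)$, which fails outside a compact set. This proves the last assertion.
\end{proof}

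\section{A further version of Theorem A}

The logarithm may be replaced by other concave functions, and the assumption on $\vp'$ may be changed to admit the mean curvature operator.

\begin{theorem}\label{general}
Assume \eqref{ricci}, $(\Phi_0)$, $(F_1)$, $(L_1)$, $(L_2)$ and $\liminf_{t\to0^+}h(t)=0$. Suppose that $t^{\theta-1}h(t)$ is $C$-increasing for some $\theta<2$, and that one of the following holds:
\begin{itemize}
\item[(i)] $t^\theta\vp'(t)/\ell(t)$ is $C$-increasing, and \eqref{KO} holds;
\item[(ii)] $t\vp'(t)\le C\vp(t)$ on $\R^+$, and \eqref{KO} holds with $K$ replaced by $\widehat K(t)=\int_0^th$.
\end{itemize}
Let $R\geq1$, let $\omega:[R,+\infty)\to(0,1]$ be $C^1$, non-increasing and not integrable, and put $\Omega(t)=1+\int_R^t\omega$. Let $0\le b\in C^0(M)$ satisfy
\begin{equation}\label{weight}
\omega(r)^{2-\theta}+r^{\beta/2}\omega(r)^{1-\theta}\,\Omega(r)^\nu\le Cb\qquad\text{outside }B_R,
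\end{equation}
for some $\nu\ge0$ with $\nu>\theta-1$. Then the conclusions of Theorem A hold.
\end{theorem}

\begin{proof}
Since $\theta<2$, the monotonicity assumptions make $K$ in case (i), and $\widehat K$ in case (ii), a $C^1$ diffeomorphism of $\R^+$. In case (i), take $w$ as in Lemma \ref{profile}. In case (ii), define $w$ by the same formula with $\widehat K$ in place of $K$. Then
\begin{equation}\label{hat}
h(w')\,w''=f((w-1)_+)\,w',
\end{equation}
so $(\vp(w'))'\le Cf((w-1)_+)\ell(w')$, and \eqref{ode} follows as before.

Enlarging $R$ preserves \eqref{weight}. We may therefore repeat the proof of Theorem A with $\Omega$ in place of $\log$, so that $\alpha=w(\eps\Omega)$, $\tau=\eps\Omega(t)$ and $a=\eps\omega(t)$. The barrier blows up at a finite radius because $\Omega\to+\infty$, and $\alpha''\le a^2w''$ because $\omega'\le0$. We again obtain \eqref{above} and $b(y)\le I+II$.

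In case (i), $I\le Ca^{2-\theta}$ as before. In case (ii), the same bound follows from \eqref{hat} and \eqref{above}, since
\[
\frac{a^2\vp'(aq)w''}{\ell(aq)}\le C\,\frac{a\,h(aq)w''}{q}\le Ca^{2-\theta}\frac{h(q)w''}{q}\le Ca^{2-\theta}f(u(y)).
\]
By \eqref{weight}, then, $I\le C\eps^{2-\theta}b(y)$. If $\tau\le1$, we have
\[
II\le Ct^{\beta/2}\omega(t)^{1-\theta}h(\eps)\le Ch(\eps)\,b(y).
\]
If $\tau>1$, then $\Omega(t)>1/\eps$, and
\[
II\le Ct^{\beta/2}a^{1-\theta}\le C\eps^{1-\theta+\nu}\,b(y).
\]
Dividing by $b(y)>0$ gives $1\le C\bigl(\eps^{2-\theta}+h(\eps)+\eps^{1-\theta+\nu}\bigr)$, which fails along a sequence $\eps\to0$. The assertion about constants is proved as before.
\end{proof}

Theorems 3.5 and 4.4 of \cite{MRS} follow from cases (i) and (ii) respectively. In the notation of that paper, take $\omega=(\tilde b/\tilde b(R))^\lambda$ with $R$ large. The two alternative growth conditions imposed there on $\tilde b$ give \eqref{weight} with $\nu=1$ and with $\nu=0$.

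\end{document}
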